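\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\LL}{\mathbb L}
\newcommand{\E}{\mathbb E}\newcommand{\J}{\mathcal J}\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}\newcommand{\dd}{\delta}
\newcommand{\sfq}{\mathsf q}\newcommand{\sft}{\mathsf t}
\DeclareMathOperator{\Quot}{Quot}\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Var}{Var}\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\area}{area}

\title{Failure of the Macdonald formula in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

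\begin{document}
\maketitle
\begin{abstract}
Let $R$ be the local ring of the plane curve singularity $x^m=y^n$, $(m,n)=1$.
We prove that the numerator of the Quot zeta function of $R^{\oplus r}$ has a negative coefficient whenever $r\ge53$ and the multiplicity is large.
Unlike in rank one, it is therefore not the Poincar\'e polynomial of a filtration on the cohomology of a Jacobian, or of any knot homology.
The higher rank extension of the Hilb-vs-Quot and ORS conjectures proposed by Huang, Jiang and Oblomkov fails already for $r\ge11$.
The proof extracts a variance inequality from the functional equation and tests it against a {\em Brownian excursion} limit.
\end{abstract}
\tableofcontents

\section{Introduction}
The Macdonald formula of Maulik--Yun and Migliorini--Shende \cite{MY,MS} identifies the numerator of the Hilbert zeta function of a plane branch with the perverse polynomial of its compactified Jacobian. For the branches $\{y^n=x^m\}$, $(m,n)=1$, the picture is now complete. Kivinen \cite{Kiv} proved that the perverse filtration is opposite to the gap filtration, and deduced the Hilb-vs-Quot conjecture \cite{KT} and the ORS conjecture \cite{ORS} for these germs. (For general germs, a counterexample to the ORS conjecture is given in \cite{CE}.)

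The next case is that of submodules of a free module of rank $r$, whose limit $r\to\infty$ counts pairs of commuting nilpotent matrices satisfying the equation of the curve. Huang and Jiang \cite{HJ} showed that the resulting zeta function is rational and has a functional equation, and computed it for $n=2$. Huang, Jiang and Oblomkov \cite{HJO} computed its counterpart for the normalization for all $m,n,r$. They conjectured that both numerators are specializations of one trigraded Poincar\'e polynomial, that of the bottom row of the colored homology \cite{GGS} of the torus knot \cite[Conjecture 1.12]{HJO}. In rank one this amounts to the unflagged Hilb-vs-Quot and ORS conjectures.

In this note we disprove their conjecture for every germ $\{y^n=x^m\}$ of large multiplicity. The obstruction does not depend on any model for colored homology, since the geometric numerator itself fails to be positive.

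We keep the notation of \cite{Kiv}: $2\le n<m$ are coprime, $S=\C[[\varpi]]$, $R=\C[[\varpi^n,\varpi^m]]$ and $\dd=(m-1)(n-1)/2$. For a variety $Z$, write
$[Z]=\sum_{j,w}(-1)^j\LL^{w/2}\dim\gr^W_wH^j_c(Z)$ for its virtual weight polynomial. For $E=R$ or $S$, let $\Quot^\ell_R(E^r)$ parametrize the $R$-submodules of $E^r$ of colength $\ell$, and put
\[
 \cN_{E,r}(\LL,z):=\prod_{j=0}^{r-1}(1-\LL^jz)\sum_{\ell\ge0}[\Quot^\ell_R(E^r)]\,z^\ell .
\]
These are polynomials in $\LL^{1/2}$ and $z$, by \cite[Theorem 1.2]{HJ} and \cite[Theorem 1.2]{HJO}. At $z=1$ both equal $[\J_r]$, where the higher rank Jacobian $\J_r$ parametrizes the $R$-submodules $M\subseteq S^r$ with $SM=S^r$. This variety is paved by affine spaces \cite{HJO}. For $r=1$, the variable $z$ records the perverse degree in $\cN_{R,1}$ and the gap degree in $\cN_{S,1}$, and \cite{Kiv} gives $\cN_{R,1}(\LL,z)=\cN_{S,1}(\LL z,z)$.

It is convenient to rescale:
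\[
 A_r(q,t):=q^{r^2\dd}t^{r\dd}\,\cN_{S,r}(q^{-1},t^{-1}),\qquad
 B_r(q,t):=\cN_{R,r}(q^{-1},q^rt).
\]
By a {\em master polynomial} of rank $r$ we mean any polynomial $H(q,t_1,t_2)$ with the first two properties listed in \cite[Conjecture 1.10]{HJO}, namely
\begin{equation}\label{eq:master}
\begin{gathered}
 H(q,1,t)=A_r(q,t),\qquad H(q,t,t)=B_r(q,t),\\
 H(q,t_1,t_2)=q^{r^2\dd}(t_1t_2)^{r\dd}H(q,q^{-r}t_2^{-1},q^{-r}t_1^{-1}).
\end{gathered}
\end{equation}
For $r=1$, the two opposite filtrations produce a master polynomial with nonnegative coefficients. Our main result says that nothing of this kind survives in high rank.

\begin{thm}\label{thm:main}
There is an integer $n_0$ such that the following holds for all coprime $m>n\ge n_0$.
\begin{enumerate}
\item[(i)] For every $r\ge53$, the polynomial $\cN_{R,r}$ has a negative coefficient.
\item[(ii)] For every $r\ge11$, there is no master polynomial of rank $r$ with nonnegative coefficients.
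\end{enumerate}
\end{thm}

Positivity and the functional equation together force the Betti numbers of $\J_r$ to have variance at least
$r^3(m-1)(n-1)(m+n+1)/48$. We compute this variance asymptotically. For large $n$ and $r$ it has the same form, with $1/48$ replaced by
\[
 \frac{4\pi}{9\sqrt3}-\frac\pi4=0.020734\ldots\;<\;0.020833\ldots=\frac1{48}.
\]

\subsection*{Attribution and limitations}
The functional equation is due to \cite{HJ}. The formula for $A_r$ is due to \cite{HJO}, and its quadratic form is studied in \cite{Huang}. Our use of the sweep map \cite{TW,GX} is a discrete form of Jeulin's description of the local time of a Brownian excursion \cite{Jeulin}. The limiting functionals also occur in the work of Gorin and Shkolnikov on the stochastic Airy semigroup \cite{GS}.

The proof gives no value for $n_0$ and does not locate the negative coefficient, and we do not claim that the bounds on $r$ are optimal. We do not compute $\cN_{R,r}$, or decide whether a master polynomial with coefficients of both signs exists. The conjecture of \cite{HJO,HJO2} comparing $\Quot_R(S^r)$ with Hilbert schemes of the thickened curve is not affected.

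\section{The proof of the main theorem}
Throughout, $N:=m+n$ and $\sigma:=\sqrt{mnN}$. Note that $N/\sigma\le\sqrt{2/n}$. A nonzero polynomial with nonnegative coefficients defines a probability measure on its monomials, proportional to the coefficients. In this way we regard its exponents as random variables.

\subsection{The variance inequality}
Although $B_r$ is unknown, it has a symmetry and two known specializations.

\begin{lem}\label{lem:three}
We have
\[
 B_r(q,t)=q^{r^2\dd}t^{2r\dd}B_r(q,q^{-r}t^{-1}),\qquad B_r(q,1)=A_r(q,1),
\]
\[
 B_r(1,t)=\prod_{j=2}^n\Bigl(\frac{1-t^{m+j-1}}{1-t^j}\Bigr)^r .
\]
\end{lem}
\begin{proof}
The Quot schemes are defined over $\Z$. The first two identities hold for their point counts over every finite field, by \cite[Theorem 1.5]{HJ} and \cite[Theorem 1.3]{HJO} respectively. By Katz's theorem \cite{Katz}, integer combinations of varieties with the same point counts over all finite fields have the same virtual weight polynomial. We apply this to each coefficient.

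At $q=1$ we are computing Euler characteristics. The fixed points of $(\C^\times)^r$ on $\Quot_R(R^r)$ are the direct sums of $r$ ideals, so $B_r(1,t)=B_1(1,t)^r$. The ideals fixed by rescaling $\varpi$ correspond to partitions $\kappa_1\ge\dots\ge\kappa_n\ge0$ with $\kappa_1-\kappa_n\le m$. Their generating series is $(1-t^n)^{-1}\prod_{j=1}^{n-1}(1-t^{m+j})/(1-t^j)$, which gives the last identity.
\end{proof}

\begin{lem}\label{lem:variance}
Suppose that $B_r$ has nonnegative coefficients, and let $\sfq,\sft$ be the exponents of $q,t$. Then
\[
 \Var\sft=\frac{r(m-1)(n-1)(N+1)}{12},\qquad
 \Var\Bigl(\sfq-\frac r2\sft\Bigr)=\Var\sfq-\frac{r^2}4\Var\sft .
\]
\end{lem}
\begin{proof}
The variance attached to a polynomial $f(t)$ is the second derivative of $\log f(e^x)$ at $x=0$. It is additive in products and equals $(j^2-1)/12$ for $(1-t^j)/(1-t)$. Thus Lemma~\ref{lem:three} gives $12\Var\sft=r\sum_{j=2}^n((m+j-1)^2-j^2)$, which is the first formula.

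The functional equation is a measure-preserving involution which fixes $\sfq-\frac r2\sft$ and negates $\sft-r\dd$. These two variables are therefore uncorrelated, and the second formula follows.
\end{proof}

\subsection{Semimodules and crossing numbers}
Let $\Gamma=\langle m,n\rangle$, and let $G=\Z_{\ge0}\setminus\Gamma\subset[0,2\dd)$ be its set of $\dd$ gaps. Let $\cD$ be the finite set of semimodules $\Delta$, that is, of sets with $\Gamma\subseteq\Delta\subseteq\Z_{\ge0}$ and $\Delta+\Gamma\subseteq\Delta$. Put
\[
 \nu_\Delta:=\one_\Delta-\one_\Gamma,\qquad
 \area(\Delta):=|\Z_{\ge0}\setminus\Delta|=\dd-\textstyle\sum_g\nu_\Delta(g).
\]
For functions $\nu,\nu'$ on $G$, define
\[
 \langle\nu,\nu'\rangle:=\sum_{g,h\in G}\bigl(K(h-g)+K(g-h)\bigr)\nu(g)\nu'(h),
 \qquad K:=\one_{[0,n)}-\one_{[m,N)} .
\]
Then $\frac12\langle\nu,\nu\rangle$ is the quadratic form $\operatorname{dinv}$ of \cite{Huang,HJO}. Let $\Fl_r(\nu)$ be the variety of families $(E_g)_{g\in G}$ of subspaces of $\C^r$ with $\dim E_g=\nu(g)$ and $E_g\subseteq E_h$ whenever $h-g\in\Gamma$. It is shown in \cite{HJO} that $\Fl_r(\nu)$ is empty or an iterated Grassmannian bundle, and \cite[Theorem 1.2]{HJO} reads
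\begin{equation}\label{eq:HJO}
 A_r(q,t)=\sum_\nu[\Fl_r(\nu)]_{\LL=q}\;q^{\frac12\langle\nu,\nu\rangle}\,t^{\sum_g\nu(g)} .
\end{equation}

\begin{lem}\label{lem:model}
There is a function $\iota:\cD^2\to\{0,\dots,n\}$ with the following property. If $\Delta_1,\dots,\Delta_r$ are independent and uniform in $\cD$, then the exponents of $q$ and $t$ in $A_r$ have the joint law of
\[
 \frac12\sum_{\alpha,\beta}\langle\nu_{\Delta_\alpha},\nu_{\Delta_\beta}\rangle
 +\sum_{\alpha<\beta}\iota(\Delta_\alpha,\Delta_\beta)
 \qquad\text{and}\qquad r\dd-\sum_\alpha\area(\Delta_\alpha).
\]
\end{lem}
\begin{proof}
The torus $(\C^\times)^r$, with coordinates $\tau_\alpha$, acts on the smooth projective variety $\Fl_r(\nu)$. Its fixed points are the tuples $(\Delta_\alpha)\in\cD^r$ with $\sum_\alpha\nu_{\Delta_\alpha}=\nu$; here $E_g$ is spanned by the basis vectors $e_\alpha$ with $g\in\Delta_\alpha$. All tangent weights have the form $\tau_\beta/\tau_\alpha$ with $\alpha\ne\beta$.

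The weight spaces of $(\tau_\beta/\tau_\alpha)^{\pm1}$ make up the tangent space to the fixed locus of the subtorus $\tau_\alpha=\tau_\beta$. Near our point this locus is $\Fl_2(\nu_{\Delta_\alpha}+\nu_{\Delta_\beta})$. Hence the multiplicity of $\tau_\beta/\tau_\alpha$ depends only on $(\Delta_\alpha,\Delta_\beta)$, and we call it $\iota(\Delta_\alpha,\Delta_\beta)$. A tangent vector of this weight is a family of scalars $c_g$, $g\in\Delta_\alpha\setminus\Delta_\beta$, with $c_g=c_h$ whenever $h-g\in\Gamma$. In particular $c_g$ depends only on $g$ modulo $n$, so $\iota\le n$.

By the Bia\l ynicki-Birula decomposition, $[\Fl_r(\nu)]$ is the sum over the fixed points of $\LL^{\sum_{\alpha<\beta}\iota(\Delta_\alpha,\Delta_\beta)}$. Substitute this into \eqref{eq:HJO}.
\end{proof}

For $\Delta\in\cD$, let $U=\Delta\setminus(\Delta+n)$ and $V=\Delta\setminus(\Delta+m)$, so that $|U|=n$ and $|V|=m$. The set
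\[
 X:=\Delta\setminus(\Delta+N)=U\sqcup(V+n)=(U+m)\sqcup V
\]
is a complete system of residues modulo $N$. Start at $0$, step up by $m$ from the points of $U$, and step down by $n$ from the points of $V+n$. This defines a walk $W(0),\dots,W(N)$ which runs through $X$ and returns to $0$. The map $\Delta\mapsto W$ is the usual bijection \cite{GM} from $\cD$ to the set of {\em Dyck walks}, the nonnegative walks from $0$ with $n$ steps $+m$ and $m$ steps $-n$.

A closed walk crosses each level equally often in both directions. For real $h$ we may therefore define the {\em crossing number}
\begin{equation}\label{eq:lambda}
 \lambda(h):=\#\{u\in U:u\le h<u+m\}=\#\{v\in V:v\le h<v+n\}.
\end{equation}
Objects attached to a second semimodule $\Delta'$ carry a prime.

\begin{lem}\label{lem:overlap}
For all $\Delta,\Delta'\in\cD$,
\[
 \langle\nu_\Delta,\nu_{\Delta'}\rangle
 =\sum_{v\in V'}\lambda(v)+\sum_{u\in U}\lambda'(u)-|U\cap V'|-(N-1).
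\]
\end{lem}
\begin{proof}
The generating series of $K$ is $(1-z^m)(1-z^n)/(1-z)$, so $K*\one_\Delta=\lambda$ on $\Z$. Put $\widetilde K(j)=K(j)+K(-j)$. Since $K(-j)=-K(j+N-1)$, we obtain
\[
 (\widetilde K*\one_\Delta)(h)=\lambda(h)-\lambda(h+N-1).
\]
For $\Delta=\Gamma$ we have $\lambda=\one_{[0,mn)}$, so $\widetilde K*\one_\Gamma=\one_{[2\dd,mn)}-\one_{[1-N,0)}$. This function vanishes on $G$, and its sum over $\Gamma$ is $N-1$. Writing $\one_\Delta=\one_\Gamma+\nu_\Delta$, and likewise for $\Delta'$, we get
\[
 \langle\nu_\Delta,\nu_{\Delta'}\rangle+N-1=\sum_{h\in\Delta'}\bigl(\lambda(h)-\lambda(h+N-1)\bigr).
\]
Expand $\lambda$ as a sum over $U$. Because $|\Delta'\cap(h-m,h]|=\#\{v\in V':v\le h\}$, an element $u\in U$ contributes
\[
 |\Delta'\cap[u,u+m)|-|\Delta'\cap(u-N,u-n]|=\#\{v\in V':u-n<v<u+m\}.
\]
The pairs with $u\le v$ are counted by $\sum_{v\in V'}\lambda(v)$, and those with $v\le u$ by $\sum_{u\in U}\lambda'(u)$. The pairs with $u=v$ are counted by both.
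\end{proof}

\subsection{The sweep map and the Brownian limit}
Reorder the steps of $W$ by increasing starting level. The resulting walk $W^*$ is the image of $W$ under the {\em sweep map}, which is a bijection of the set of Dyck walks \cite{TW,GX}. Put
\[
 F(h):=\#\{x\in X:x\le h\},
\]
\[
 \rho(h):=W^*(F(h))=m\,\#\{u\in U:u\le h\}-n\,\#\{v\in V:v+n\le h\}.
\]
The next lemma transfers regularity from $\rho$ to $\lambda$, uniformly in the ratio $m/n$. Set
\[
 \Lambda:=\sup_h\lambda(h),\qquad
 \omega:=\frac1N\sup_{|h-h'|\le N}|\rho(h)-\rho(h')|.
\]

\begin{lem}\label{lem:sweep}
For every $\eps>0$ there is a constant $C_\eps$, independent of $m$, $n$ and $\Delta$, such that
\[
 \sup_h|\lambda(h)-2\rho(h)/N|\le\eps\Lambda+C_\eps\,\omega .
\]
\end{lem}
\begin{proof}
Call a quantity {\em negligible} if it satisfies such a bound for every $\eps$, uniformly in $m,n,\Delta$ and $h$. Let $p=n/N<1/2$. We have $\#\{u\le h\}=pF(h)+\rho(h)/N$ and $\#\{v+n\le h\}=(1-p)F(h)-\rho(h)/N$. So \eqref{eq:lambda} becomes
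\begin{align*}
 \lambda(h)&=p\bigl(F(h)-F(h-m)\bigr)+\bigl(\rho(h)-\rho(h-m)\bigr)/N\\
 &=(1-p)\bigl(F(h+n)-F(h)\bigr)-\bigl(\rho(h+n)-\rho(h)\bigr)/N .
\end{align*}
Let $Pf(h)=pf(h-m)+(1-p)f(h+n)$ and $g(h)=p(F(h)-F(h-m))$. The first line gives $|g-\lambda|\le\omega$. The difference of the two lines gives $|PF-F|\le\omega$, and hence $|Pg-g|\le2p\omega$.

Fix an integer $k\ge1$ and let $T=\lceil k/p\rceil$. Then $|P^Tg-g|\le2(k+1)\omega$. Moreover $P^Tg(h)=\E\,g(h+nT-N\xi)$, where $\xi$ is binomial with parameters $(T,p)$. The law of $\xi$ is unimodal and its largest atom is $O(k^{-1/2})$, so its total variation distance from the law of $\xi-1$ is $O(k^{-1/2})$. Thus
\[
 |g(h+N)-g(h)|\le4(k+1)\omega+O(k^{-1/2})(\Lambda+\omega),
\]
with an absolute implied constant. As $k$ is arbitrary, $g(h+N)-g(h)$ is negligible. Since $Pg(h)-g(h-m)=(1-p)(g(h+n)-g(h-m))$, so are $g(h)-g(h-m)$ and $\lambda(h)-\lambda(h-m)$.

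For each fixed $k$, it follows that $\lambda(h)$ differs negligibly from
\[
 \frac1k\sum_{j=0}^{k-1}\lambda(h-jm)=\frac1k\,|U\cap(h-km,h]| .
\]
Moving $h$ by at most $m$ changes the right-hand side by at most $\Lambda/k$. Hence $\lambda(h)-\lambda(h')$ is negligible for $|h-h'|\le m$.

Finally, we compute $\int_{-\infty}^h\lambda$ from each of the two expressions in \eqref{eq:lambda}. Comparing the results gives
\[
 \rho(h)-\frac N2\lambda(h)
 =\sum_{u\in U}\Bigl(u+\frac m2-h\Bigr)\one_{[u,u+m)}(h)
 +\sum_{v\in V}\Bigl(h-v-\frac n2\Bigr)\one_{[v,v+n)}(h).
\]
Every summand has integral zero. In the integral over $[h,h+km]$, only the summands whose support contains an endpoint contribute, and their total is at most $\Lambda m^2/2$ in absolute value. The average of $\lambda-2\rho/N$ over this interval is thus at most $\Lambda/k$ in absolute value. For fixed $k$, it differs negligibly from the value at $h$. This proves the lemma.
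\end{proof}

Let $Y$ be the standard Brownian excursion of duration $1$. Let $l$ be its local time, the continuous function with $\int_0^1f(Y_s)\,ds=\int f(x)l(x)\,dx$ for all bounded measurable $f$. All limits below are taken as $n\to\infty$, with $m>n$ coprime to $n$ and otherwise arbitrary.

\begin{prop}\label{prop:limit}
Let $\Delta_\alpha$ be finitely many independent uniform elements of $\cD$, and let $l_\alpha$ be independent copies of $l$. Then
\[
 \frac{\area(\Delta_\alpha)}\sigma\longrightarrow\int x\,l_\alpha(x)\,dx,\qquad
 \frac{\langle\nu_{\Delta_\alpha},\nu_{\Delta_\beta}\rangle}\sigma\longrightarrow\int l_\alpha(x)l_\beta(x)\,dx
\]
jointly in distribution, the case $\alpha=\beta$ included. All means and covariances converge as well. Moreover, $\frac12\int l^2$ has the same law as $\int x\,l(x)\,dx$.
\end{prop}
\begin{proof}
Let $Z$ be the walk given by a uniformly random ordering of $n$ steps $+m$ and $m$ steps $-n$. Rotating it cyclically to start at its unique minimum gives a uniform Dyck walk. The steps of $Z/\sigma$ are exchangeable, their squares add up to $1$, and they are at most $n^{-1/2}$ in size. So $Z(N\,\cdot)/\sigma$, linearly interpolated, converges to the Brownian bridge \cite[Theorem 24.1]{Bil}. By Vervaat's theorem \cite{Vervaat}, $W(N\,\cdot)/\sigma$ converges to $Y$.

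We also need a moment bound. Comparison with independent steps \cite[Theorem 4]{Hoeffding} gives $\E Z(j)^4\le3\sigma^4+m^2\sigma^2\le4\sigma^4$. Apply Doob's inequality to the martingale $Z(j)/(N-j)$ for $j\le\lceil N/2\rceil$, and reverse time for the remaining $j$. This shows that $\max W/\sigma$ is bounded in $L^4$. Since the sweep map is a bijection, $W^*$ has the same law as $W$.

It suffices to identify all subsequential limits. By tightness and Skorokhod's representation theorem, we may assume that the rescaled pair $(W,W^*)$ converges uniformly, almost surely, to a pair $(Y,Y^*)$ of standard excursions. Let $\mu_U,\mu_V,\mu_X$ be the uniform probability measures on $U/\sigma$, $V/\sigma$, $X/\sigma$, and put $L(x)=N\lambda(\sigma x)/\sigma$. By \eqref{eq:lambda},
\[
 L(x)\,dx=\mu_U*\operatorname{Unif}[0,m/\sigma]=\mu_V*\operatorname{Unif}[0,n/\sigma].
\]
The occupation measure $\mu_X$ tends weakly to $l(x)\,dx$, and it is a mixture of $\mu_U$ and the translate of $\mu_V$ by $n/\sigma$. As $N/\sigma\to0$, the measures $\mu_U$, $\mu_V$ and $L(x)\,dx$ all have this same weak limit.

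The function $\Theta(x)=\int_{-\infty}^xl$ is continuous, so $F(\sigma x)/N\to\Theta(x)$ uniformly. Hence $\rho(\sigma x)/\sigma\to Y^*(\Theta(x))$ uniformly, and $N\omega/\sigma\to0$. Lemma~\ref{lem:sweep} with $\eps=1/2$ gives
\begin{equation}\label{eq:supL}
 \sup L\le C\max W^*/\sigma
\end{equation}
for an absolute constant $C$. The same lemma with arbitrary $\eps$ then shows that $L\to2Y^*\circ\Theta$ uniformly. Comparing with the weak limit, we conclude that
\[
 L\longrightarrow l=2Y^*\circ\Theta\qquad\text{uniformly}.
\]
The equality here is Jeulin's identity. It gives $\frac12\int l^2=\int_0^1Y^*$, whereas $\int x\,l(x)\,dx=\int_0^1Y$. This proves the last assertion.

We carry out this construction independently for each $\Delta_\alpha$. We have $\area(\Delta)=\frac1n\sum_{u\in U}u-\frac{n-1}2$, and the supports of the $\mu_U$ stay bounded, which gives the first limit. By Lemma~\ref{lem:overlap},
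\[
 \frac{\langle\nu_\Delta,\nu_{\Delta'}\rangle}\sigma
 =\frac mN\int L\,d\mu_{V'}+\frac nN\int L'\,d\mu_U+O(N/\sigma)\longrightarrow\int l\,l' .
\]
These formulas and \eqref{eq:supL} show that all the variables are bounded in $L^4$. Their moments of order at most two therefore converge.
\end{proof}

\subsection{Moments of the local time}
Let $l'$ be an independent copy of $l$, and put
\[
 a=\int x\,l(x)\,dx,\qquad b=\frac12\int l^2,\qquad \psi=\int l\,l',\qquad
 \phi=\E[\psi\mid l]=\int l(x)\,\E[l(x)]\,dx .
\]

\begin{lem}\label{lem:moments}
With $\vartheta=\arctan\frac13$, we have
\begin{gather*}
 \E a=\E b=\sqrt{\frac\pi8},\qquad \E a^2=\E b^2=\frac5{12},\qquad \E ab=\frac38,\qquad
 \E\phi=\E\psi=\frac{\sqrt\pi}2,\\
 \E\phi^2=\frac{4\pi}{9\sqrt3},\qquad \E\psi^2=6-16\vartheta,\qquad
 \E\phi a=\frac{\pi-1}4,\qquad \E\phi b=\frac\pi4-\frac32+4\vartheta .
\end{gather*}
\end{lem}
\begin{proof}
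Let $\mathbf n$ be the It\^o measure of positive excursions. Under $\mathbf n$, the duration $\zeta$ has density $(8\pi s^3)^{-1/2}$, and conditioning on $\zeta=1$ gives $Y$. For a functional $\Phi$, write $\widehat\Phi=\mathbf n(e^{-\mu^2\zeta/2}\Phi)$. The Markov description of $\mathbf n$ \cite[Chapter XII, \S4]{RY} gives Kac's moment formula
\[
 \bigl(l(x_1)\cdots l(x_k)\bigr)^{\wedge}
 =\sum_{w\in S_k}e^{-\mu x_{w(1)}}\,\gamma(x_{w(1)},x_{w(2)})\cdots\gamma(x_{w(k-1)},x_{w(k)})\,e^{-\mu x_{w(k)}},
\]
where $\gamma(x,y)=(e^{-\mu|x-y|}-e^{-\mu(x+y)})/\mu$ is the resolvent kernel of Brownian motion killed at $0$. Consequently
\begin{align*}
 l(x)^\wedge&=e^{-2\mu x},&
 (l(x)l(y))^\wedge&=\frac2\mu\bigl(e^{-2\mu\max(x,y)}-e^{-2\mu(x+y)}\bigr),\\
 (l(x)a)^\wedge&=\Bigl(\frac{x^2}\mu+\frac x{\mu^2}\Bigr)e^{-2\mu x},&
 (l(x)b)^\wedge&=\frac{3x}{\mu^2}e^{-2\mu x}-\frac{e^{-2\mu x}-e^{-4\mu x}}{\mu^3}.
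\end{align*}
For the last formula, take the points $(x,y,y)$ and put $\xi=e^{-2\mu x}$, $\eta=e^{-2\mu y}$ and $M=\min(\xi,\eta)-\xi\eta$. Then
\[
 \mu^3(l(x)b)^\wedge=\int_0^1\Bigl(2M(1-\eta)+\frac{M^2}\xi\Bigr)\frac{d\eta}{2\eta}
 =-\frac32\xi\log\xi-\xi+\xi^2 .
\]

We invert the transforms using $e^{-\mu z}=\int_0^\infty e^{-\mu^2s/2}\,z(2\pi s^3)^{-1/2}e^{-z^2/2s}\,ds$. Let $\Psi(z)=\int_z^\infty e^{-s^2/2}ds$. For $j=0,1,2,3$, a term $\mu^{-j}e^{-\mu z}$ in $\widehat\Phi$ contributes to $\E\,\Phi(Y)$ respectively
\[
 2ze^{-z^2/2},\qquad 2e^{-z^2/2},\qquad 2\Psi(z),\qquad 2e^{-z^2/2}-2z\Psi(z).
\]
With $z=2x$, this yields
\begin{align*}
 \E[l(x)]\,dx&=ze^{-z^2/2}\,dz,\\
 \E[l(x)l(y)]&=4e^{-2\max(x,y)^2}-4e^{-2(x+y)^2},\\
 \E[l(x)a]&=\tfrac12z^2e^{-z^2/2}+z\Psi(z),\\
 \E[l(x)b]&=5z\Psi(z)-4z\Psi(2z)-2e^{-z^2/2}+2e^{-2z^2}.
\end{align*}
The values of $\E a$, $\E a^2$, $\E ab$ and $\E\phi$ now reduce to Gaussian moments, and $b$ has the law of $a$ by Proposition~\ref{prop:limit}. In polar coordinates,
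\[
 \int_0^\infty z^2e^{-z^2/2}\Psi(cz)\,dz=\arctan\frac1c-\frac c{1+c^2}.
\]
Since $\arctan\frac12=\frac\pi4-\vartheta$, we get
\[
 \E\phi a=\frac14+\Bigl(\frac\pi4-\frac12\Bigr),\qquad
 \E\phi b=5\Bigl(\frac\pi4-\frac12\Bigr)-4\Bigl(\frac\pi4-\vartheta-\frac25\Bigr)-1+\frac25 .
\]
Similarly $\iint_{0<y<s<2y}e^{-2y^2-2s^2}\,dy\,ds=\vartheta/4$, so that
\[
 \E\psi^2=\iint\E[l(x)l(y)]^2\,dx\,dy=16\Bigl(\frac14+\frac18-\vartheta\Bigr).
\]
Finally, $e^{-2x^2}$ is uniform on $[0,1]$ under the measure $\E[l(x)]\,dx$, and the minimum of two independent uniform variables has mean $1/3$. Therefore
\[
 \E\phi^2=\frac43-4\iint_{x,y>0}xy\,e^{-(x^2+xy+y^2)}\,dx\,dy
 =\frac43-2\int_0^\infty\frac{s\,ds}{(1+s+s^2)^2}=\frac{4\pi}{9\sqrt3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\sfq$ and $\sft_2$ be the exponents of $q$ and $t$ in $A_r$, realized as in Lemma~\ref{lem:model}. Put $s=r-1$. Below, $o(1)$ denotes a quantity tending to $0$ as $n\to\infty$, uniformly in both $m$ and $r$.

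Terms of $\sfq$ indexed by disjoint sets are independent. Thus the sum of the $\iota$-terms has variance at most $r^3n^2=o(1)r^3\sigma^2$. The remaining terms are identically distributed under permutation of the indices, so their variances and covariances are determined by three semimodules. Proposition~\ref{prop:limit} and the Cauchy--Schwarz inequality give
\begin{align*}
 \frac{\Var\sfq}{r\sigma^2}&=\Var b+2s\Cov(b,\phi)+\frac s2\Var\psi+s(s-1)\Var\phi+o(1)r^2,\\
 -\frac{\Cov(\sfq,\sft_2)}{r\sigma^2}&=\Cov(a,b)+s\Cov(a,\phi)+o(1)r,\\
 \frac{\Var\sft_2}{r\sigma^2}&=\Var a+o(1).
\end{align*}
Here we used that $\Cov(\int l_1l_2,\int l_1l_3)=\Var\phi$. Put
\[
 D:=\frac{r(m-1)(n-1)(N+1)}{48}=r\sigma^2\Bigl(\frac1{48}+o(1)\Bigr).
\]
Inserting Lemma~\ref{lem:moments}, we find that $\vartheta$ cancels and
\begin{equation}\label{eq:asymptotics}
\begin{aligned}
 M_{11}&:=\Var\sfq-r^2D&&=r\sigma^2\bigl(c_0+c_1s-c_2s^2+o(1)r^2\bigr),\\
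 M_{12}&:=rD-\Cov(\sfq,\sft_2)&&=r\sigma^2\bigl(c_0+c_3s+o(1)r\bigr),\\
 M_{22}&:=\Var\sft_2-D&&=r\sigma^2\bigl(c_0+o(1)\bigr),
\end{aligned}
\end{equation}
where
\begin{align*}
 c_0&=\frac{19}{48}-\frac\pi8=3.134\ldots\times10^{-3},&
 c_1&=\frac{5\pi}8-\frac\pi{2\sqrt2}-\frac{4\pi}{9\sqrt3}-\frac1{24}=4.974\ldots\times10^{-3},\\
 c_2&=\frac1{48}+\frac\pi4-\frac{4\pi}{9\sqrt3}=9.844\ldots\times10^{-5},&
 c_3&=\frac\pi4-\frac\pi{4\sqrt2}-\frac{11}{48}=8.711\ldots\times10^{-4}.
\end{align*}

For (i), suppose that $\cN_{R,r}$, and hence $B_r$, has nonnegative coefficients. Since $B_r(q,1)=A_r(q,1)$, the exponent of $q$ has the same law in both polynomials. By Lemma~\ref{lem:variance}, $M_{11}$ is then a variance, so $M_{11}\ge0$. On the other hand, for $s\ge52$,
\[
 \frac{c_0}{s^2}+\frac{c_1}s-c_2\le\frac{c_0}{52^2}+\frac{c_1}{52}-c_2<-10^{-6}.
\]
This contradicts \eqref{eq:asymptotics} once $n$ exceeds a bound independent of $m$ and $r$.

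For (ii), let $H$ be a master polynomial with nonnegative coefficients and exponents $\sfq,\sft_1,\sft_2$. Put $\sft=\sft_1+\sft_2$. By \eqref{eq:master}, the pair $(\sfq,\sft_2)$ has the law used above, and $(\sfq,\sft)$ has the law defined by $B_r$. In particular $\Var\sft=4D$. The symmetry in \eqref{eq:master} sends
\[
 (\sfq,\sft_1,\sft_2)\longmapsto(\sfq-r\sft+r^2\dd,\;r\dd-\sft_2,\;r\dd-\sft_1).
\]
It negates $\sft-r\dd$ and fixes both $\sfq-\frac r2\sft$ and $\frac12\sft-\sft_2$. These two variables are thus uncorrelated with $\sft$. It follows that their variances are $M_{11}$ and $M_{22}$, and that their covariance is $M_{12}$. Hence $M_{11}M_{22}\ge M_{12}^2$. But \eqref{eq:asymptotics} gives
\[
 \frac{M_{11}M_{22}-M_{12}^2}{r^2s^2\sigma^4}
 =\frac{c_0(c_1-2c_3)}s-(c_0c_2+c_3^2)+o(1).
\]
We have $c_0(c_1-2c_3)<1.02\times10^{-5}$ and $c_0c_2+c_3^2>1.06\times10^{-6}$. For large $n$, the right-hand side is therefore negative for all $s\ge10$, a contradiction.
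\end{proof}

\begin{cor}
Let $m>n\ge n_0$ be coprime.
\begin{enumerate}
\item[(a)] The conjecture \cite[Conjecture 1.12]{HJO} fails for $\{y^n=x^m\}$ in every rank $r\ge11$.
\item[(b)] For $r\ge53$, there is no filtration $\mathsf P$ on $H^*_c(\J_r)$ such that
\[
 \cN_{R,r}(\LL,z)=\sum_{k,j}\LL^kz^j\dim\gr^{\mathsf P}_jH^{2k}_c(\J_r).
\]
\item[(c)] For $r\ge53$, the space $\bigoplus_\ell H_*(\Quot^\ell_R(R^r))$ cannot be both pure and free over a polynomial ring with generators of colength $1$ and homological degrees $0,2,\dots,2r-2$.
\end{enumerate}
\end{cor}
\begin{proof}
The conjecture asserts that a Poincar\'e polynomial, after a monomial change of variables, satisfies \eqref{eq:master}. This is excluded by Theorem~\ref{thm:main}(ii). Part (b) follows from Theorem~\ref{thm:main}(i).

If both properties in (c) held, then $\cN_{R,r}$ would have nonnegative coefficients as a polynomial in $-\LL^{1/2}$ and $z$. By Lemma~\ref{lem:three} and \eqref{eq:HJO}, its value at $z=1$ is a polynomial in $\LL$. So no odd power of $\LL^{1/2}$ could occur, and Theorem~\ref{thm:main}(i) gives a contradiction.
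\end{proof}

\begin{ex}[The cusp $y^2-x^3$]
Here $G=\{1\}$, and there are two semimodules.
\begin{center}\small
\begin{tabular}{@{}c c c c c@{}}\toprule
$\Delta$ & $U$ & $V$ & $W$ & $\lambda(0),\lambda(1),\ldots$\\\midrule
$\Gamma$ & $\{0,3\}$ & $\{0,2,4\}$ & $0,3,6,4,2,0$ & $1,1,1,1,1,1$\\
$\Z_{\ge0}$ & $\{0,1\}$ & $\{0,1,2\}$ & $0,3,1,4,2,0$ & $1,2,2,1$\\\bottomrule
\end{tabular}
\end{center}
The sweep map exchanges the two walks. For $\Delta=\Delta'=\Z_{\ge0}$, Lemma~\ref{lem:overlap} reads $2=5+3-2-4$. The varieties $\Fl_r(\nu)$ are Grassmannians, and
\[
 A_r(q,t)=\sum_{j=0}^r\genfrac{[}{]}{0pt}{}{r}{j}_q\,q^{j^2}t^j .
\]
By \cite{HJ} we have $B_r(q,t)=A_r(q,t^2)$, so $A_r(q,t_1t_2)$ is a master polynomial with nonnegative coefficients.

We check the variance inequality directly. The index $j$ is binomial with parameters $(r,\frac12)$. Given $j$, the exponent $\sfq$ has mean $j(r+j)/2$ and variance $j(r-j)(r+1)/12$. Hence
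\[
 \Var\sfq=\frac{r^3}4+\frac{r(r-1)}{32}+\frac{r(r^2-1)}{48},\qquad r^2D=\frac{r^3}4,
\]
and $M_{11}=r(r-1)(2r+5)/96\ge0$. The cubic term of $M_{11}$ comes entirely from the Gaussian binomial coefficients, that is, from the function $\iota$. This is exactly the contribution which becomes negligible as the multiplicity grows.
\end{ex}

\end{document}
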